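\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Gauge Invariant Localization of the Energy of a
Gravitational Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

A gravitational wave has no gauge invariant local energy density, and yet
an observer who watches the wave for a few periods can tell how much
energy has gone by. We determine exactly how well this can be done. In
four-dimensional linearized gravity we consider energy densities that are
invariant under all gauge transformations and depend on the wave only
within a causal diamond of duration $T$. We show that the least relative
error with which such a density can reproduce the energy of all waves of
frequency at least $\omega_0$ is
$1/\cosh\big(T\sqrt{\omega_0^2+\kappa^2}\big)$. Here $\kappa=0$ in
Minkowski space and in the Poincar\'e patch of anti-de Sitter space, while
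$\kappa$ is the surface gravity in the Rindler wedge and in the static
patch of de Sitter space. The optimum is attained by the Bel--Robinson
current of a time-filtered Weyl tensor. This current is exactly conserved,
has positive density and causal flux, and is gauge invariant point by
point, so that the energy in any region and the flux through its boundary
are separately gauge invariant. The matching lower bound assumes only a
uniform continuity condition, and it covers densities that are not
quadratic, covariant or conserved. When there is a horizon, the error is
exponentially small in $T$ with no restriction on frequency at all.

\end{abstract}

\maketitle

\section{Introduction}

The energy of a gravitational wave is usually computed from a
pseudo-tensor, whose gauge dependence is then dealt with by averaging over
several wavelengths \cite{Isaacson}. At finite wavelength this only
suppresses the gauge dependence, and it does so only for gauge functions
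of controlled size. Mannheim \cite{Mannheim} showed that one statement
survives every gauge transformation, however badly behaved, namely the
balance between the rate of change of the energy and its flux. The energy
and the flux individually remain gauge dependent, and in flat space no
better choice of local density can cure this
\cite{WeinbergWitten,Magnano,Benedetti,Hobson}. It can be cured by fixing
the gauge or by inverting a Laplacian \cite{Butcher,Birula,Smolka}, but the
density at a point then depends on the curvature arbitrarily far away.
Neither extreme describes an observer who respects gauge invariance exactly
and has access to a finite region.

Our purpose is to find what such an observer can achieve. If the region is
a causal diamond of duration $T$ and the waves have frequency at least
$\omega_0$, we show that the smallest possible relative error in the energy
is
\begin{equation}
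\varepsilon_*=\frac{1}{\cosh\mu T}~~,\qquad
\mu=\sqrt{\omega_0^2+\kappa^2}~~,
\label{main}
\end{equation}
where $\kappa$ is the surface gravity of the background, or zero if there
is no nondegenerate horizon. To attain this value we construct a conserved
current with positive density for which each side of the balance relation
of Ref.~\cite{Mannheim} is gauge invariant on its own, in any region and in
any gauge. To show that it cannot be bettered we construct two ensembles of
waves which have different energies but look alike in every diamond. The
first half of the result replaces the approximate gauge invariance of
averaging by an exact one. The second half extends the no-go theorems from
local to finite-range densities and from exact to approximate ones, and it
gives the sharp constant \cite{note0}. We work to second order in the wave
and on four-dimensional backgrounds of constant curvature. Black hole
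backgrounds are not treated.

\section{Curvature in first order}

We take the background to be
\begin{equation}
ds^2=N^2\left(-dt^2+s_{ij}dx^idx^j\right)~~,\qquad
s_{ij}dx^idx^j=dz^2+e^{2\kappa z}(dx^2+dy^2)~~,
\label{metric}
\end{equation}
with Killing vector $\xi=\partial_t$. The optical metric $s$ is complete
and homogeneous, with curvature $-\kappa^2$. Minkowski space has $\kappa=0$
and $N=1$. The Rindler wedge has $\kappa>0$ and $N=e^{-\kappa z}$. The de
Sitter static patch with $\Lambda=3\kappa^2$ has $N=1/\cosh\kappa\chi$,
where $\chi$ is the $s$-distance from an origin. Anti-de Sitter space is
deferred to Sec.~VI. In each case the slice $\Sigma=\{t=0\}$, with unit
normal $n^\mu$, has zero extrinsic curvature, and its metric $\sigma=N^2s$
has constant curvature $\Lambda/3$.

Let $h_{\mu\nu}$ obey the linearized vacuum Einstein equations, and let
$W_{\mu\nu\rho\sigma}$ be its linearized Weyl tensor. Since the background
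Weyl tensor vanishes, $W$ is unchanged under
$h_{\mu\nu}\to h_{\mu\nu}+\nabla_\mu\zeta_\nu+\nabla_\nu\zeta_\mu$ for every
$\zeta_\mu$, and the Bianchi identity gives
\begin{equation}
\nabla^\mu W_{\mu\nu\rho\sigma}=0~~.
\label{bianchi}
\end{equation}
Conversely, on a contractible region every tensor with the Weyl symmetries
that obeys Eq.~(\ref{bianchi}) comes from a solution $h_{\mu\nu}$, and this
solution is unique up to gauge \cite{Calabi}. A gauge invariant functional
of $h_{\mu\nu}$ on such a region is therefore the same thing as a
functional of $W$ there.

We combine the electric part $E_{ij}=W_{i\mu j\nu}n^\mu n^\nu$ and the
magnetic part $B_{ij}$ of $W$ into $Q_{ij}=N(E_{ij}+iB_{ij})$, with the sign
of $B_{ij}$ fixed as in Eq.~(\ref{gauss}) below. On symmetric tensors we
define the curl $(CX)_{ij}=\eta_{kl(i}D^kX^l{}_{j)}$, where $D$ and $\eta$
are the derivative and volume form of $s$. Equation (\ref{bianchi}) is
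conformally invariant, with $NW^\mu{}_{\nu\rho\sigma}$ obeying it in the
metric $-dt^2+s$. It thus says that $Q$ is transverse and traceless (TT)
with respect to $s$, and that
\begin{equation}
\partial_tQ=-iCQ~~.
\label{evolution}
\end{equation}
The curl preserves the TT conditions, and on TT tensors it obeys
\begin{equation}
C^2=-D^kD_k-3\kappa^2~~.
\label{csquare}
\end{equation}

We write $(X,Y)=\int\bar X_{ij}Y^{ij}dV_s$ and $\|X\|^2=(X,X)$. On traceless
symmetric tensors Eq.~(\ref{evolution}) is a symmetric hyperbolic system
with maximum speed one. As $s$ is complete, $C$ is essentially self-adjoint
\cite{Chernoff}, and $e^{-itC}$ is a unitary group which preserves the
square integrable TT tensors. The spectral parameter $\omega$ of $C$ is the
frequency conjugate to $t$. Finally, the causal diamond with tips at
$(\pm T/2,p)$ is the domain of dependence of the $s$-ball
$O_p\subset\Sigma$ of radius $T/2$ about $p$. To know $W$ in the diamond is
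thus to know $Q$ on $O_p$.

\section{Energy in second order}

Let $\gamma_{ij}$ and $k_{ij}$ be the perturbations of the metric and
extrinsic curvature of $\Sigma$, and put
$\pi_{ij}=k_{ij}-\sigma_{ij}k^l{}_l$. We call a solution localized if
$\gamma$ and $\pi$ have compact support in some gauge. Its energy is the
Noether charge of the quadratic action \cite{HollandsWald},
\begin{equation}
{\cal E}=\frac{1}{32\pi G}\int_\Sigma
\left(\pi^{ij}\dot\gamma_{ij}-\gamma_{ij}\dot\pi^{ij}\right)dV_\sigma~~,
\label{canonical}
\end{equation}
where $(\dot\gamma,\dot\pi)$ are the data of ${\cal L}_\xi h$. The
pseudo-tensors and the current of Ref.~\cite{Mannheim} give the same
number, since they differ from the Noether current by curls and by
multiples of the field equations. Because $(\gamma,\pi)$ have compact
support and obey the constraints, Eq.~(\ref{canonical}) is unchanged if
${\cal L}_\xi h$ is altered by any smooth gauge transformation.

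To express ${\cal E}$ in terms of $Q$ we use prepotentials
\cite{prepotentials}. Let ${\cal G}$ be the linearization about $\sigma$ of
$R_{ij}-\frac12R\sigma_{ij}+\frac13\Lambda\sigma_{ij}$, and let $C_\sigma$
be the curl of $\sigma$. Both operators are formally self-adjoint, and
${\cal G}X$ is always transverse. The linearized constraints and
Gauss--Codazzi equations are
\begin{equation}
{\rm tr}\,{\cal G}\gamma=0~~,\qquad{\rm div}\,\pi=0~~,\qquad
E={\cal G}\gamma~~,\qquad B=C_\sigma\pi~~.
\label{gauss}
\end{equation}
The product ${\cal D}_\sigma=C_\sigma{\cal G}$ is the linearized
Cotton--York tensor, and it takes every symmetric tensor into a TT one. It
is the Hessian of the Chern--Simons functional and is therefore
self-adjoint, so that also ${\cal D}_\sigma={\cal G}C_\sigma$. It is
conformally covariant, ${\cal D}_\sigma(N^2X)=N^{-1}{\cal D}X$, where
${\cal D}$ is the same operator for the metric $s$. For that metric the
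analog of ${\cal G}$ acts on TT tensors as $\frac12(-D^kD_k-2\kappa^2)$.
Equation (\ref{csquare}) then gives
\begin{equation}
{\cal D}X=\tfrac12\,C(C^2+\kappa^2)X\qquad\hbox{for $X$ TT}~~.
\label{cotton}
\end{equation}

For a localized solution we now define the smooth TT tensor
$P_1+iP_2=2(C^2+\kappa^2)^{-1}Q$, with $P_1$ and $P_2$ real. (If $\kappa=0$
we use the Fourier transform, the factor $1/|{\bf k}|^2$ being locally
integrable.) By Eqs.~(\ref{evolution}) and (\ref{cotton}) we have
$N\dot E={\cal D}P_2$ and $N\dot B=-{\cal D}P_1$. The data
\begin{equation}
\gamma'=C_\sigma(N^2P_2)~~,\qquad\pi'=-{\cal G}(N^2P_1)
\end{equation}
obey the constraints, and by Eq.~(\ref{gauss}) their electric and magnetic
parts are $\dot E$ and $\dot B$. The solution that they generate is thus
gauge equivalent to ${\cal L}_\xi h$, and we may use them in place of
$(\dot\gamma,\dot\pi)$ in Eq.~(\ref{canonical}). An integration by parts
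turns the integrand into $N^2(E^{ij}P_{1ij}+B^{ij}P_{2ij})$. On passing from
$\sigma$ to $s$ all powers of $N$ are absorbed into $Q$, and we obtain
\begin{equation}
{\cal E}=\frac{1}{16\pi G}\left(Q,(C^2+\kappa^2)^{-1}Q\right)
=\int d{\cal E}(\omega)~~.
\label{energy}
\end{equation}
Here the energy spectrum $d{\cal E}(\omega)$ is the spectral measure of $Q$
for the operator $C$, divided by $16\pi G(\omega^2+\kappa^2)$. For flat
space this formula is known \cite{Birula,Smolka}.

By a wave we shall mean a TT tensor $Q$ for which all the Sobolev norms and
the energy (\ref{energy}) are finite \cite{note1}. It has frequency at least
$\omega_0$ if $d{\cal E}$ is supported in $|\omega|\geq\omega_0$. By a
density of range $T$ we mean a real function $\rho_p[Q]$, measurable in
$p\in\Sigma$, such that $\rho_p[0]=0$ and
\begin{equation}
\left|\rho_p[Q]-\rho_p[Q']\right|\leq
A\,\|Q-Q'\|_p\left(\|Q\|_p+\|Q'\|_p\right)~~.
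\label{range}
\end{equation}
Here $\|\cdot\|_p$ is the Sobolev $H^r$ norm on $O_p$ in the metric $s$, and
$r$ and $A$ are arbitrary but independent of $p$. Equation (\ref{range})
says that $\rho_p$ is gauge invariant, that it depends only on the diamond
at $p$, and that the dependence is continuous uniformly in $p$. Every
quadratic expression in $Q$ and finitely many of its derivatives in the
diamond, with uniformly bounded coefficients, qualifies \cite{note2}. We do
not ask that $\rho_p$ be quadratic, positive, covariant or conserved. We
say that it has error $\varepsilon$ if
\begin{equation}
\left|\int_\Sigma\rho_p[Q]\,dV_s(p)-{\cal E}[Q]\right|
\leq\varepsilon\,{\cal E}[Q]
\label{error}
\end{equation}
for every wave of frequency at least $\omega_0$.

Our result can now be stated precisely. Let $T>0$ and $\omega_0\geq0$, with
$\mu>0$, and let $\varepsilon_*$ be given by Eq.~(\ref{main}).

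(A) {\it There is a density of range $T$ with error $\varepsilon_*$. It is
the density of an exactly conserved, future-directed causal, gauge
invariant current, and it uses $W$ only on the central worldline of the
diamond.}

(B) {\it No density of range $T$ has an error smaller than
$\varepsilon_*$.}

\section{A Gauge Invariant Energy Current}

To prove (A) we start from the Dolph--van der Maas function \cite{Dolph},
normalized so that it equals one at $\omega=\pm i\kappa$, and set
\begin{equation}
F(\omega)=\frac{\cos\big(T\sqrt{\omega^2-\omega_0^2}\big)}{\cosh\mu T}~~,
\qquad\Gamma(\omega)=\frac{1-F(\omega)}{\omega^2+\kappa^2}~~.
\label{F}
\end{equation}
For real $\omega$ we have $|F|\leq\varepsilon_*$ when
$|\omega|\geq\omega_0$, and $0<F\leq1$ when $|\omega|<\omega_0$. The function
$F$ is entire in $\omega^2$, and the normalization makes $\Gamma$ entire as
well. Thus $\Gamma$ is even, is of exponential type $T$, and is integrable
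on the real axis. It is also strictly positive there, since $F=1$ only if
$\omega=\kappa=0$, and in that case
$\Gamma(0)=T\tanh(\omega_0T)/2\omega_0$.

Akhiezer's extension of the Fej\'er--Riesz theorem \cite{Boas} states that
an entire function of exponential type $T$ which is bounded and
non-negative on the real axis equals $|f|^2$ there, where $f$ is entire, is
of exponential type $T/2$, and has no zeros in the open lower half plane.
By the Paley--Wiener theorem we therefore have
\begin{equation}
\Gamma(\omega)=|f(\omega)|^2~~,\qquad
f(\omega)=\int_{-T/2}^{T/2}q(u)\,e^{-i\omega u}du~~,
\label{factor}
\end{equation}
with $q$ square integrable. The constant phase of $f$ can be chosen so that
$q$ is real \cite{note3}.

We use $q$ to filter the Weyl tensor along the Killing orbits,
\begin{equation}
\tilde W_{\mu\nu\rho\sigma}(t,p)=
\int_{-T/2}^{T/2}q(u)\,W_{\mu\nu\rho\sigma}(t+u,p)\,du~~.
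\label{filter}
\end{equation}
Since $\xi$ generates isometries, $\tilde W$ again has the Weyl symmetries
and obeys Eq.~(\ref{bianchi}). Its Bel--Robinson tensor
\begin{equation}
{\cal T}_{\mu\nu\rho\sigma}=
\tilde W_{\mu\alpha\rho\beta}\tilde W_\nu{}^\alpha{}_\sigma{}^\beta
+{}^*\tilde W_{\mu\alpha\rho\beta}\,
{}^*\tilde W_\nu{}^\alpha{}_\sigma{}^\beta
\end{equation}
is consequently totally symmetric, traceless and conserved, and it is
non-negative on any four future causal vectors \cite{Senovilla}. It follows
that
\begin{equation}
J^\mu=-\frac{1}{16\pi G}{\cal T}^\mu{}_{\nu\rho\sigma}
\xi^\nu\xi^\rho\xi^\sigma
\label{current}
\end{equation}
is conserved and future-directed causal. Being built from $W$, it is
invariant at each point under every gauge transformation. For any region
$V$ with smooth boundary we then have
\begin{equation}
\frac{d}{dt}\int_V(-g)^{1/2}J^0\,d^3x
=-\oint_{\partial V}(-g)^{1/2}J^i\,dS_i~~,
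\label{balance}
\end{equation}
where the energy on the left is non-negative, and where this energy and the
flux on the right are separately gauge invariant.

It remains to compare the total with ${\cal E}$. The contraction of
${\cal T}$ with four factors of $n^\mu$ is
$\tilde E_{ij}\tilde E^{ij}+\tilde B_{ij}\tilde B^{ij}$, so that
$(-g)^{1/2}J^0d^3x=\rho_p\,dV_s$ with $\rho_p=|\tilde Q(p)|^2/16\pi G$. This
is a density of range $T$ \cite{note2}. By Eqs.~(\ref{evolution}) and
(\ref{factor}) we have $\tilde Q=f(C)Q$, and hence
\begin{equation}
\int_\Sigma\rho_p\,dV_s=\frac{(Q,\Gamma(C)Q)}{16\pi G}
=\int\left[1-F(\omega)\right]d{\cal E}(\omega)~~.
\label{total}
\end{equation}
As $|F|\leq\varepsilon_*$ for $|\omega|\geq\omega_0$, this proves (A).
Equation (\ref{total}) holds for every wave, and shows that in general the
absolute error is at most $\varepsilon_*{\cal E}$ plus the energy that lies
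below $\omega_0$. A shift of the window to $-T\leq u\leq0$ changes only the
phase of $f$, so the current can equally be made to depend only on the
past.

In Minkowski space the construction yields a full energy-momentum tensor,
$t^{\mu\nu}={\cal T}^{\mu\nu\rho\sigma}\xi_\rho\xi_\sigma/16\pi G$. It is
symmetric, traceless, conserved and gauge invariant, and it obeys the
dominant energy condition. If the window lasts for one period of the lowest
frequency present ($\omega_0T=2\pi$), the error in the energy is at most
$3.8\times10^{-3}$. For two periods it is at most $7.0\times10^{-6}$.

When $\kappa>0$ we may take $\omega_0=0$, and the filter is then elementary:
\begin{equation}
q(u)=\frac{e^{\kappa u}}{\sqrt{2\cosh\kappa T}}~~,\qquad
|f(\omega)|^2=\frac{\cosh\kappa T-\cos\omega T}
{(\omega^2+\kappa^2)\cosh\kappa T}~~.
\end{equation}
In the de Sitter static patch and in the Rindler wedge the energy of every
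wave, whatever its spectrum, is thus localized to within $1/\cosh\kappa T$.
If we instead take $q(u)=e^{\kappa u}$ on the whole half line $u\leq0$, then
$|f|^2=1/(\omega^2+\kappa^2)$. The current (\ref{current}) then carries
exactly the energy ${\cal E}$, and its memory of the past decays
exponentially.

\section{The Reason for the Residual Error}

To prove (B) we construct two ensembles of waves that a density of range
$T$ cannot tell apart \cite{note4}. We first do this for signals in one
variable, then turn the signals into waves of finite energy, and finally
compare their energies.

Fix $\delta>0$, and put $T_1=T+\delta$ and $\omega_1=\omega_0+\delta$. Let
$\beta$ be a smooth even function supported in $[-1,1]$ whose Fourier
transform obeys $0\leq\hat\beta\leq\hat\beta(0)=1$. (The normalized
autocorrelation of a non-negative bump will do.) For each integer $n$ define
\begin{equation}
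\omega(n)=\sqrt{\omega_1^2+(n\pi/T_1)^2}~~,\qquad
b_n=\hat\beta(n\pi\delta/T_1)~~.
\end{equation}
The $b_n$ are non-negative and fall off faster than any power of $n$. The
function
\begin{equation}
v(\tau,y)=\sum_nb_n\,e^{in\pi y/T_1}\cos\big(\omega(n)\tau\big)
\end{equation}
obeys the Klein--Gordon equation
$(\partial_\tau^2-\partial_y^2+\omega_1^2)v=0$, with $\partial_\tau v=0$ at
$\tau=0$. By Poisson summation, $v(0,y)$ is supported within a distance
$\delta$ of the points $y\in2T_1\mathbb{Z}$. No signal can therefore reach
$y=T_1$ before $\tau=T$, which is to say that
\begin{equation}
\sum_n(-1)^nb_n\cos\big(\omega(n)\tau\big)=0
\qquad\hbox{for }|\tau|\leq T~~.
\label{causal}
\end{equation}
Now let $a_n$ and $a'_n$ be independent standard complex Gaussian
variables, and set
\begin{equation}
w^\pm(z)=\sum\nolimits_\pm b_n^{1/2}
\left(a_ne^{i\omega(n)z}+a'_ne^{-i\omega(n)z}\right)~~,
\label{signals}
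\end{equation}
where $\sum_+$ runs over even $n$ and $\sum_-$ over odd $n$. These smooth
Gaussian signals have covariances
$2\sum_\pm b_n\cos\big(\omega(n)(z-z')\big)$, and by Eq.~(\ref{causal}) the
two covariances agree whenever $|z-z'|\leq T$. On any interval of length
$T$ the two signals thus have exactly the same probability law.

To turn the signals into waves we use the orthonormal frame
$e_x=e^{-\kappa z}\partial_x$, $e_y=e^{-\kappa z}\partial_y$,
$e_z=\partial_z$ of $s$. Its connection coefficients are constant, so $C$
and ${\cal D}$ have constant coefficients in it. With
$m=(e_x+ie_y)/\sqrt2$, the curl acts on tensors of the form
$\psi(z)\,m\otimes m$ as $-i(\partial_z+\kappa)$. Hence
\begin{equation}
Y_\omega=e^{(i\omega-\kappa)z}\,m\otimes m
\end{equation}
is TT and obeys $CY_\omega=\omega Y_\omega$, while
$|Y_\omega|^2dV_s=dx\,dy\,dz$. We cut it off with
\begin{equation}
\phi=\frac{\theta(x/M)\,\theta(y/M)\,\theta(z/L)}{ML^{1/2}}~~,\qquad
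M=Le^{\kappa L}~~,
\end{equation}
where $\theta$ is smooth, real and supported in $[-1,1]$, with
$\int\theta^2=1$. Then $\|\phi Y_\omega\|=1$. On the support of $\phi$ we
have $e^{-\kappa z}/M\leq1/L$, so every frame derivative of $\phi$, of any
positive order, is smaller than the amplitude $1/ML^{1/2}$ by a factor of
order $1/L$. We take $|\omega|\geq\omega_1$. The symbol $O(1/L)$ will denote
a term each of whose Sobolev norms is at most $1/L$ times a polynomial in
$|\omega|$, with $\delta$ held fixed. By Eq.~(\ref{cotton}) the tensor
\begin{equation}
Z_\omega=\frac{2\,{\cal D}(\phi Y_\omega)}{\omega(\omega^2+\kappa^2)}
=\phi Y_\omega+O(1/L)
\label{Z}
\end{equation}
is exactly TT, has compact support, and obeys $(C-\omega)Z_\omega=O(1/L)$.

Let $\Pi$ be the spectral projector onto $|C|\geq\omega_0$, and put
$U_\omega=\Pi Z_\omega$. The spectral theorem gives
$\|(1-\Pi)Z_\omega\|\leq\|(C-\omega)Z_\omega\|/\delta$. Since
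$(1-\Pi)Z_\omega$ is TT and has bounded spectrum, Eq.~(\ref{csquare})
bounds all its Sobolev norms by its $L^2$ norm. Also,
$1/(\lambda^2+\kappa^2)$ is a Lipschitz function of $\lambda$ on
$|\lambda|\geq\omega_0$, because $\mu>0$. Thus $U_\omega$ is a wave of
frequency at least $\omega_0$, with
\begin{equation}
U_\omega=\phi Y_\omega+O(1/L)~~,\qquad
16\pi G\,{\cal E}[U_\omega]=\frac{1}{\omega^2+\kappa^2}+O(1/L)~~.
\label{U}
\end{equation}
Our two ensembles are
\begin{equation}
Q^\pm=\sum\nolimits_\pm b_n^{1/2}
\left(a_nU_{\omega(n)}+a'_nU_{-\omega(n)}\right)
=\phi\,w^\pm(z)\,e^{-\kappa z}\,m\otimes m+R^\pm~~.
\label{ensembles}
\end{equation}
The rapid decrease of the $b_n$ makes these sums converge in every Sobolev
norm, both in mean square and with probability one. The $Q^\pm$ are
therefore waves of frequency at least $\omega_0$. If we denote ensemble
averages by $\langle\cdot\rangle$, then Eq.~(\ref{U}) and the independence
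of the coefficients give, as $L\to\infty$,
\begin{gather}
\langle\|Q^\pm\|^2_{H^r}\rangle=O(1)~~,\qquad
\langle\|R^\pm\|^2_{H^r}\rangle=O(1/L^2)~~,
\label{small}\\
8\pi G\,\langle{\cal E}[Q^\pm]\rangle\to
S_\pm\equiv\sum\nolimits_\pm\frac{b_n}{\omega(n)^2+\kappa^2}~~.
\label{means}
\end{gather}

Now let $\rho$ be any density of range $T$, and fix $p$. On the ball $O_p$
the coordinate $z$ ranges over an interval of length $T$, and on this
interval $w^+$ and $w^-$ have the same law. We may therefore realize the
two ensembles together in such a way that $w^+=w^-$ there. To do so we
first draw the common restriction, and then draw each set of coefficients
from its conditional distribution. With this coupling
$Q^+-Q^-=R^+-R^-$ on $O_p$. Equation (\ref{range}) and the Schwarz
inequality then give
\begin{equation}
\left|\langle\rho_p[Q^+]\rangle-\langle\rho_p[Q^-]\rangle\right|\leq
2A\Big(\sum_{\alpha=\pm}\langle\|R^\alpha\|_p^2\rangle\Big)^{1/2}
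\Big(\sum_{\alpha=\pm}\langle\|Q^\alpha\|_p^2\rangle\Big)^{1/2}~~.
\label{local}
\end{equation}
Neither side of this inequality refers to the coupling, so it holds for all
$p$ at once. All the balls $O_p$ have the same volume $V_T$, and so
$\int\|X\|_p^2\,dV_s(p)=V_T\|X\|^2_{H^r}$. We integrate Eq.~(\ref{local})
over $p$, use the Schwarz inequality once more, and apply
Eq.~(\ref{small}). The result is that the mean values of $\int\rho_p\,dV_s$
in the two ensembles differ by $O(1/L)$.

If $\rho$ has error $\varepsilon$, the first of these means is at least
$(1-\varepsilon)\langle{\cal E}[Q^+]\rangle$ and the second is at most
$(1+\varepsilon)\langle{\cal E}[Q^-]\rangle$. On letting $L\to\infty$ we
obtain $(1-\varepsilon)S_+\leq(1+\varepsilon)S_-$. We now let $\delta\to0$,
so that $b_n\to1$. By dominated convergence
\begin{equation}
S_+\to\sum_{n\;{\rm even}}\frac{1}{\mu^2+(n\pi/T)^2}
=\frac{T}{2\mu}\coth\frac{\mu T}{2}~~,\qquad
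S_-\to\frac{T}{2\mu}\tanh\frac{\mu T}{2}~~,
\end{equation}
and therefore
\begin{equation}
\varepsilon\geq
\frac{\coth(\mu T/2)-\tanh(\mu T/2)}{\coth(\mu T/2)+\tanh(\mu T/2)}
=\frac{1}{\cosh\mu T}~~.
\end{equation}
This proves (B).

Together, (A) and (B) show that an accuracy $\varepsilon<1$ can be reached
if and only if $T\geq\mu^{-1}{\rm arccosh}(1/\varepsilon)$. No density of
finite range is exact. A strictly local density has range $T$ for every
$T>0$, so its error is at least one, which is the error of the density
$\rho=0$. In Minkowski space the same is true at every finite range if the
frequency is unrestricted, as we see by letting $\omega_0\to0$.

\section{Antennas and Anti-de Sitter Space}

To apply the current to an antenna, we describe the response of the antenna
by a conserved source of compact support in spacetime, which converts a
localized incoming wave into a localized outgoing one. Let $V$ be any
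bounded region whose interior contains the antenna at all times. Outside
$V$ both $W$ and $\tilde W$ obey Eq.~(\ref{bianchi}), and so $J^\mu$ is
conserved there. Huygens' principle holds for Eq.~(\ref{evolution}),
because the metric (\ref{metric}) is conformal to all or part of Minkowski
space, where the Cartesian components of $W$ obey the scalar wave equation.
The curvature of the wave therefore vanishes in $V$ at sufficiently early
and late times. On applying Eq.~(\ref{balance}) to the exterior of $V$ and
using Eq.~(\ref{total}), we obtain
\begin{equation}
-\int dt\oint_{\partial V}(-g)^{1/2}J^i\,dS_i
=\int\left[1-F(\omega)\right]
\left[d{\cal E}_{\rm in}(\omega)-d{\cal E}_{\rm out}(\omega)\right]~~.
\end{equation}
The left side is computed from the curvature on $\partial V$ alone. It is
the same in every gauge and for every choice of $V$. If the antenna absorbs
energy at each frequency, this flux differs from the absorbed energy by at
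most $\varepsilon_*$ times that energy, plus whatever is absorbed below
$\omega_0$.

We turn finally to the Poincar\'e patch of anti-de Sitter space, which is
Eq.~(\ref{metric}) with $\kappa=0$, $z>0$ and $N=\ell/z$. We impose the
reflecting boundary condition that $NW^\mu{}_{\nu\rho\sigma}$ extend
smoothly to a tensor which is invariant under $z\to-z$. The extension is a
Minkowski space wave, and we use it to define the frequency and the norms
$\|\cdot\|_p$. The derivation of Eq.~(\ref{energy}) needs only the domain of
dependence of $\Sigma$. It goes through with $P_1+iP_2$ computed from the
extension, and shows that ${\cal E}$ is half the energy of the extension.
The filter (\ref{filter}) commutes with the reflection, so the integral of
$\rho_p$ over $z>0$ is likewise half the Minkowski integral. Hence (A)
holds.

For (B) we translate the ensembles (\ref{ensembles}) through a distance $d$
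in $z$ and add their mirror images. Let $d\to\infty$ at fixed $L$. The mean
square $H^r$ norm of the image in $z>-T/2$ tends to zero, so the image can
be absorbed into $R^\pm$. The mean cross term between a wave and its image
in Eq.~(\ref{energy}) also tends to zero, by the Riemann--Lebesgue lemma and
dominated convergence. Equations (\ref{small})--(\ref{local}) thus continue
to hold on the half space, and so does the bound that follows from them.
The optimal error in anti-de Sitter space is therefore $1/\cosh\omega_0T$,
exactly as in flat space.

\begin{thebibliography}{99}
\bibitem{note1} Waves that are not localized have to be admitted because a
localized wave cannot have a gap in its spectrum. For the waves of Sec.~V
this extension of Eq.~(\ref{canonical}) is forced by continuity. The tensor
$Z_\omega$ comes from a localized solution, since any
$Q={\cal D}(X_1+iX_2)$ is produced by the data $\gamma=C_\sigma(N^2X_1)$,
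$\pi={\cal G}(N^2X_2)$. The projector $\Pi$ is a bounded pointwise limit of
functions of $C$ with compactly supported Fourier transform, and each such
function superposes time translates over a finite interval. Thus $U_\omega$
is a limit of localized waves, both in energy and in every Sobolev norm.
\bibitem{note2} Extend the restriction of $Q$ to $O_p$ to a traceless
symmetric tensor $X$ on $\Sigma$ with
$\|X\|_{H^r}\leq{\rm const}\,\|Q\|_p$. By finite propagation speed,
$e^{-itC}X$ agrees with $Q(t)$ in the diamond. The energy estimate for
Eq.~(\ref{evolution}) and the Sobolev inequality then bound $Q$ and its
first $r-2$ derivatives, throughout the diamond, by a constant times
$\|Q\|_p$. The constants are independent of $p$ because $s$ is homogeneous.
\bibitem{note3} Put $f^\#(\omega)=\overline{f(-\bar\omega)}$. The zeros of
$f$ are the zeros of $\Gamma$ in the upper half plane, and this set is
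invariant under $\omega\to-\bar\omega$. Since also $|f^\#|=|f|$ on the real
axis, Hadamard's theorem gives $f^\#=e^{i(a\omega+b)}f$ with $a$ and $b$
real. Applying $\#$ twice gives $a=0$. After multiplication by $e^{ib/2}$ we
have $f^\#=f$, which says that $q$ is real.
\end{thebibliography}

\end{document}
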